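\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs,array,tabularx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RGO}{\mathrm{RGO}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\deq}{\coloneqq}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

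\title{A short analysis of the proximal gradient algorithm\\ for composite log-concave sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Chewi showed that an $\alpha$-strongly log-concave density $\pi\propto e^{-f-g}$ on $\bR^d$, with $f$ $\beta$-smooth and $g$ convex, can be sampled to total variation error $\eps$ using $\widetilde\cO(\kappa\sqrt d\log^4(1/\eps))$ calls to $f$, $\nabla f$, and a restricted Gaussian oracle for $g$, where $\kappa\deq1\vee\beta/\alpha$. We give a short proof of this theorem, for the same algorithm and under the same assumptions. The main estimate is one application of the Pr\'ekopa--Leindler inequality, which bounds the moments of the importance weight by a quantity that averages to a Gaussian integral. The proof needs no conductance argument, no proximal map, and no tail bound on the iterates. It also gives the smaller complexity $\widetilde\cO(\kappa\sqrt d\log^{5/2}(1/\eps)+\kappa\log^3(1/\eps))$.
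\end{abstract}

\section{Introduction}

Many posterior distributions combine a smooth likelihood with a non-smooth penalty or a convex constraint. They have the composite form
\[
\pi(x)\propto\exp(-F(x))\,,\qquad F\deq f+g\,,
\]
where $f$ is smooth, while $g$ is convex and may take the value $+\infty$. To minimize $F$, one accesses $f$ through its gradient and $g$ through its proximal map. To sample from $\pi$, the proximal map is replaced by the restricted Gaussian oracle (RGO), which draws from $e^{-g}$ multiplied by a Gaussian density.

The first high-accuracy samplers in this model, due to Mou, Flammarion, Wainwright, and Bartlett~\cite{MFWB22} and to Lee, Shen, and Tian~\cite{LST21}, have cost linear in $d$. Fan, Yuan, and Chen~\cite{FYC23} reached $\sqrt d$ for semi-smooth $g$. Liu and Chewi~\cite{LC26} then reached $\sqrt d$ for every convex $g$. Their algorithm is the proximal sampler of~\cite{LST21}, with the RGO for $F$ simulated by an independent Metropolis--Hastings chain whose proposal linearizes $f$.

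The algorithm is short, but its analysis has several layers. It bounds R\'enyi divergences between proposal and target, in both directions, in terms of the length of a proximal gradient step. It controls that length with high probability through the concentration of $F-\inf F$. Finally, it converts the R\'enyi bounds into a mixing time by isoperimetry and $s$-conductance. This raises the question:
\begin{center}
\emph{Is there a direct reason why the step size $h\approx1/(\beta\sqrt d)$ works for every convex $g$?}
\end{center}

\subsection{Contributions}

We answer this question with a short proof of the main theorem of~\cite{LC26}. Let $\nu_y$ be the RGO distribution for $F$ centered at $y$, let $\mu_y$ be the proposal, and let $w_y\deq\dd\nu_y/\dd\mu_y$. The proof has three steps.
\begin{enumerate}
\item A coupling shows that the inner chain is accurate as soon as the single number $\nu_y(w_y>2)$ is small.
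\item The Pr\'ekopa--Leindler inequality gives
\[
\bE_{\nu_y}[w_y^p]\le\bE_{x\sim\nu_y}\exp\bigl(2p^2\beta^2h\,\norm{x-y}^2\bigr)\,.
\]
\item We do not estimate the right-hand side for individual $y$. We average it over $y$. At stationarity, $x-y$ is then exactly $\cN(0,hI_d)$, whatever $g$ is, so the exponent has size $p^2\beta^2h^2d$. By Jensen's inequality, starting away from stationarity costs only a factor of order $\log(4\kappa)$ in this exponent.
\end{enumerate}
The second step is the heart of the matter. Because its expectation is taken under $\nu_y$ and its quadratic is centered at $y$, we never have to locate either $\nu_y$ or $\mu_y$.

We also prove the two facts about the ideal sampler that we need, which take a paragraph each. Apart from textbook properties of divergences, the only results we import are the Pr\'ekopa--Leindler inequality and one of its classical consequences, the log-Sobolev inequality under strong convexity. Table~\ref{tab:comparison} compares the two proofs.

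\begin{table}[htbp]
\centering
\caption{Ingredients of the two proofs.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.25\linewidth}@{}}
\toprule
Step & Liu and Chewi~\cite{LC26} & This paper\\
\midrule
Inner chain & Cheeger inequality, $s$-conductance, overlap lemma, pointwise projection property & A coupling\\
Proposal versus target & Log-Sobolev inequality in R\'enyi form, Donsker--Varadhan duality, Herbst's argument, second moment bound & Pr\'ekopa--Leindler\\
Control along the chain & Descent inequality, tail bound for $F-\inf F$, non-expansiveness of the proximal map, good events & A Gaussian integral\\
Initialization & Normalizing constant bound cited from~\cite{LST21} & A dilation\\
Ideal sampler & Cited from~\cite{CCSW22} & Chain rule, log-Sobolev\\
\bottomrule
\end{tabularx}
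\end{table}

\subsection{Other related works}

\paragraph{Proximal sampler}
The algorithm is due to~\cite{LC26}, and so is the plan of comparing it with the ideal sampler and transferring estimates from stationarity by a warm start. We know of no other proof of their theorem. Convergence of the ideal sampler under strong log-concavity was established in~\cite{LST21,CE22,CCSW22}. The idea that $\sqrt d$ comes from the fluctuations of the linearization error, and not from its size, appears in~\cite{FYC23}. For $g=0$, a step size of the same form as ours is attained by first-order rejection sampling~\cite{CCDR26}, and other algorithms now improve on $\sqrt d$; see for instance~\cite{CCLZ26}. Averaging the failure probability of the RGO over a warm law of $y$ is familiar from the sampling of convex bodies~\cite{KVZ24}.

\paragraph{Independent Metropolis--Hastings}
This chain is uniformly ergodic when the weight is bounded~\cite{MT96}. The coupling by common proposals and common uniform variables is classical~\cite{Liu96,RR11}, and it is used for unbounded weights in~\cite{DJKW24}. Warm-start bounds in terms of the tail of the weight are given in~\cite{DA26}. Our Theorem~\ref{thm:imh} is an elementary estimate of this known type.

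\paragraph{The Pr\'ekopa--Leindler method}
Bounding a product $\bE e^{\phi}\,\bE e^{-\phi}$ by Pr\'ekopa--Leindler is an idea of Maurey~\cite{Mau91}, developed by Bobkov and Ledoux~\cite{BL00}. A related exponential integrability inequality is due to Bobkov and G\"otze~\cite{BG99}. Our contribution is to apply Maurey's argument to the linearization error under $\nu_y$, and to observe that the result can be averaged along the sampler.

\section{Preliminaries}

A function $\varphi$ is \emph{$\alpha$-convex} if $\varphi-\frac\alpha2\norm\cdot^2$ is convex, and \emph{$\beta$-smooth} if $\nabla\varphi$ is $\beta$-Lipschitz. The notation $\widetilde\cO$ hides factors polylogarithmic in $\kappa$ and $d$, and inside it $\log(1/\eps)$ is read as $1\vee\log(1/\eps)$.

\subsection{Divergences between probability measures}

We write $\norm{\mu-\nu}_\TV\deq\sup_A|\mu(A)-\nu(A)|$ and $\KL(\mu\|\nu)\deq\int\log\frac{\dd\mu}{\dd\nu}\,\dd\mu$. We use the data-processing inequality for both, the chain rule for $\KL$, and Pinsker's inequality $\norm{\mu-\nu}_\TV^2\le\frac12\KL(\mu\|\nu)$.

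\subsection{Functional inequalities}

The following two classical results can be found in~\cite[\S1 and \S3]{BL00}.

\begin{lemma}[Pr\'ekopa--Leindler inequality]\label{lem:PL}
If $A,B,C:\bR^d\to\bR\cup\{\infty\}$ are measurable and $A(m+v)+B(m-v)\ge2C(m)$ for all $m,v\in\bR^d$, then
\[
\int e^{-A}\int e^{-B}\le\Bigl(\int e^{-C}\Bigr)^2\,.
\]
\end{lemma}

\begin{lemma}[Log-Sobolev inequality]\label{lem:LSI}
Let $\pi\propto e^{-F}$, where $F:\bR^d\to\bR\cup\{\infty\}$ is $\alpha$-convex with $\alpha>0$. If $\rho=u\pi$ is a probability measure with $u$ smooth, positive, and bounded, then
\[
\KL(\rho\|\pi)\le\frac1{2\alpha}\int\norm{\nabla\log u}^2\,\dd\rho\,.
\]
\end{lemma}

\subsection{Proximal sampler and restricted Gaussian oracle}

\begin{defin}[Restricted Gaussian oracle]
For convex $\varphi$, $h>0$, and $y\in\bR^d$, let $\RGO_{\varphi,h,y}$ be the distribution with density proportional to $\exp(-\varphi-\frac1{2h}\norm{\cdot-y}^2)$. An RGO for $\varphi$ takes $(h,y)$ and returns an independent draw from it.
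\end{defin}

Fix $h>0$, and set
\[
\nu_y\deq\RGO_{f+g,h,y}\,,\qquad\mu_y\deq\RGO_{g,h,y-h\nabla f(y)}\,,\qquad\pi^Y\deq\pi*\cN(0,hI_d)\,.
\]
By Bayes' rule, the joint law of $X\sim\pi$ and $Y\sim\cN(X,hI_d)$ has two factorizations:
\begin{equation}\label{eq:joint}
\bar\pi(\dd x,\dd y)\deq\pi(\dd x)\,\cN(x,hI_d)(\dd y)=\pi^Y(\dd y)\,\nu_y(\dd x)\,.
\end{equation}

\begin{defin}[Ideal proximal sampler]
Starting from $X_0\sim\rho_0$, draw $Y_k\sim\cN(X_k,hI_d)$ and then $X_{k+1}\sim\nu_{Y_k}$, for $k=0,1,\dots$. We write $\rho_k$ for the law of $X_k$ and $\rho_k^Y$ for the law of $Y_k$.
\end{defin}

\section{Main results}

The following statement contains~\cite[Theorem~3.1]{LC26}.

\begin{theorem}\label{thm:main}
Let $\pi\propto e^{-f-g}$ be a distribution on $\bR^d$. Suppose that $f$ is $\alpha_f$-convex and $\beta$-smooth, that $g:\bR^d\to\bR\cup\{\infty\}$ is $\alpha_g$-convex with $0\le\alpha_g\le\beta$, and that $\alpha\deq\alpha_f+\alpha_g>0$. Let $\kappa\deq1\vee\beta/\alpha$ and $\eps\in(0,1)$, and suppose that $x_*=\arg\min\{f+g\}$ is given. With the parameters
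\begin{equation}\label{eq:params}
N\deq\Bigl\lceil24\log\frac{400\kappa d}\eps\Bigr\rceil\,,\qquad
h\deq\frac1{5\beta\sqrt{N\,(N+d\log(4\kappa))}}\,,\qquad
K\deq\Bigl\lceil\frac{\kappa N}{\beta h}\Bigr\rceil\,,
\end{equation}
the output of Algorithm~\ref{alg:outer} is within $\eps$ of $\pi$ in total variation. The number of calls to $f$, $\nabla f$, and the RGO for $g$ is
\[
\cO(KN)=\widetilde\cO\bigl(\kappa\sqrt d\log^{5/2}(1/\eps)+\kappa\log^3(1/\eps)\bigr)\,,
\]
and in particular is $\widetilde\cO(\kappa\sqrt d\log^4(1/\eps))$.
\end{theorem}

\begin{remark}\label{rem:setup}
Three comments relate this statement to the one in~\cite{LC26}.
\begin{itemize}
\item As there, $\alpha_f$ may be negative, and $g$ need not be smooth or finite. The hypotheses force $\beta>0$.
\item As there, the algorithm is run after a shift that makes $\nabla f(x_*)=0$, and we assume this from now on. It suffices to move the linear function $\langle\nabla f(x_*),\cdot\rangle$ from $f$ to $g$. This preserves $\pi,\alpha_f,\alpha_g,\beta$ and only translates the center of each RGO call. The shift in~\cite{LC26} also moves $\frac{\alpha_g}2\norm{\cdot-x_*}^2$ from $g$ to $f$. That version is covered too, by applying the theorem with $(\alpha,0,\beta+\alpha_g)$ in place of $(\alpha_f,\alpha_g,\beta)$, which at most doubles $\kappa$.
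\item Since $K\ge\kappa\sqrt d$, we have $N=\cO(\log(6K/\eps))$, which is the length of the inner loop prescribed in~\cite{LC26}.
\end{itemize}
\end{remark}

The theorem is proved in \S\ref{sec:proof}, using the bound on the inner chain stated in \S\ref{sec:imh}.

\begin{algorithm}[ht]
\caption{\textsc{CompositeSampler}$(f,g,h,K,N)$, from~\cite{LC26}}\label{alg:outer}
\begin{algorithmic}
\State Draw $x_0\sim\rho_0\deq\RGO_{g,(2\beta-\alpha_g)^{-1},x_*}$.
\For{$k=0,\dots,K-1$}
\State Draw $y_k\sim\cN(x_k,hI_d)$.
\State $x_{k+1}\gets\textsc{IndependentMetropolis}(\nu_{y_k},\mu_{y_k},N)$.
\EndFor
\State \textbf{Return} $x_K$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the independent Metropolis--Hastings algorithm}\label{sec:imh}

The inner loop is Algorithm~\ref{alg:inner}. Its error is controlled by the upper tail of the weight, with no assumption on the geometry of the target.

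\begin{theorem}\label{thm:imh}
Let $\mu,\nu$ be probability measures such that $w\deq\dd\nu/\dd\mu$ exists and takes values in $(0,\infty)$, and let $N\ge1$. The law $\hat\nu$ of the output of Algorithm~\ref{alg:inner} satisfies
\[
\norm{\hat\nu-\nu}_\TV\le e^{-N/8}+2N\,\nu(w>2)\,.
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{IndependentMetropolis}$(\nu,\mu,N)$}\label{alg:inner}
\begin{algorithmic}
\State Draw $x_0\sim\mu$.
\For{$n=0,\dots,N-1$}
\State Draw $z_n\sim\mu$ and $U_n\sim\mathrm{Unif}(0,1)$ independently.
\State Set $x_{n+1}\gets z_n$ if $U_n\le\frac12\min\{1,w(z_n)/w(x_n)\}$, and $x_{n+1}\gets x_n$ otherwise.
\EndFor
\State \textbf{Return} $x_N$.
\end{algorithmic}
\end{algorithm}

The proof is a coupling argument, given in \S\ref{sec:imh-proof}.

\section{Proof of the main theorem}\label{sec:proof}

The assumptions of Theorem~\ref{thm:main} are in force throughout this section.

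\subsection{RGO implementation}

Fix $y\in\bR^d$, and define the potential of $\nu_y$ and the linearization error of $f$ by
\[
V(x)\deq F(x)+\frac1{2h}\,\norm{x-y}^2\,,\qquad R(x)\deq f(x)-f(y)-\langle\nabla f(y),x-y\rangle\,.
\]
Then $\nu_y\propto e^{-V}$ and $\mu_y\propto e^{-V+R}$, so
\begin{equation}\label{eq:weight}
w_y\deq\frac{\dd\nu_y}{\dd\mu_y}=e^{-R}\;\bE_{\nu_y}[e^{R}]\,.
\end{equation}

\begin{lemma}[Moments of the weight]\label{lem:weight}
If $p\ge1$ and $p\beta h\le\frac12$, then
\[
\bE_{\nu_y}[w_y^p]\le\bE_{\nu_y}\exp\bigl(2p^2\beta^2h\,\norm{\cdot-y}^2\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $m,v\in\bR^d$. Since $F$ is convex,
\[
V(m+v)+V(m-v)\ge2V(m)+\frac1h\,\norm v^2\,.
\]
Since $R$ is $\beta$-smooth and $\nabla R(y)=0$,
\[
R(m+v)-R(m-v)\le2\,\langle\nabla R(m),v\rangle+\beta\,\norm v^2\le2\beta\,\norm{m-y}\,\norm v+\beta\,\norm v^2\,.
\]
Subtract $p$ times the second inequality from the first, use $p\beta\le\frac1{2h}$, and minimize over $\norm v$:
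\begin{align*}
(V-pR)(m+v)+(V+pR)(m-v)
&\ge2V(m)+\frac1{2h}\,\norm v^2-2p\beta\,\norm{m-y}\,\norm v\\
&\ge2\,\bigl(V(m)-p^2\beta^2h\,\norm{m-y}^2\bigr)\,.
\end{align*}
This is the hypothesis of Lemma~\ref{lem:PL}. Dividing its conclusion by $(\int e^{-V})^2$ gives the middle inequality in
\[
\bE_{\nu_y}[w_y^p]\le\bE_{\nu_y}[e^{pR}]\;\bE_{\nu_y}[e^{-pR}]
\le\bigl(\bE_{\nu_y}e^{p^2\beta^2h\,\norm{\cdot-y}^2}\bigr)^2
\le\bE_{\nu_y}e^{2p^2\beta^2h\,\norm{\cdot-y}^2}\,.
\]
The first inequality follows from~\eqref{eq:weight} and Jensen's inequality, and the last is Jensen's inequality again.
\end{proof}

\subsection{Concentration along the proximal sampler}

We start with the warmness of $\rho_0$. The bound is the one in~\cite{LC26}. We prove it by a dilation, a device that appears there for a different purpose.

\begin{lemma}[Initialization]\label{lem:warm}
As measures, $\rho_0\le(2\kappa)^{d/2}\,\pi$.
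\end{lemma}

\begin{proof}
Translate and add constants so that $x_*=0$ and $f(0)=g(0)=0$. The function $g_0\deq g-\frac{\alpha_g}2\norm\cdot^2$ is convex and vanishes at $0$. Since $\nabla f(0)=0$, first-order optimality for $F$ gives $0\in\partial g_0(0)$, so $g_0\ge0$. Also $\frac{\alpha_f}2\norm\cdot^2\le f\le\frac\beta2\norm\cdot^2$ and $\alpha_g\le\beta$, so
\[
g_0+\frac\alpha2\,\norm\cdot^2\le F\le g_0+\beta\,\norm\cdot^2\eqqcolon G\,,\qquad\text{and}\qquad\rho_0\propto e^{-G}\,.
\]
Let $s\deq(2\kappa)^{-1/2}\le1$. Then $g_0(sx)\le s\,g_0(x)\le g_0(x)$ and $\beta s^2\le\alpha/2$, so $G(sx)\le F(x)$. Hence $\int e^{-F}\le s^{-d}\int e^{-G}$. Together with $e^{-G}\le e^{-F}$, this gives $\rho_0\le s^{-d}\,\pi$.
\end{proof}

The two steps of the ideal sampler are Markov kernels that map $\pi$ to $\pi^Y$ and $\pi^Y$ to $\pi$. Hence $\rho_k^Y\le(2\kappa)^{d/2}\,\pi^Y$ for every $k$, and~\eqref{eq:joint} shows that
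\begin{equation}\label{eq:pair}
(X_{k+1},Y_k)\sim\psi_k(y)\,\bar\pi(\dd x,\dd y)\,,\qquad\text{where}\quad\psi_k\deq\frac{\dd\rho_k^Y}{\dd\pi^Y}\le(2\kappa)^{d/2}\,.
\end{equation}

\begin{lemma}[Length of the backward step]\label{lem:step}
For all $k\ge0$ and $\theta\in[0,1]$,
\[
\bE\exp\Bigl(\frac\theta{4h}\,\norm{X_{k+1}-Y_k}^2\Bigr)\le(4\kappa)^{\theta d/2}\,.
\]
\end{lemma}

\begin{proof}
Under $\bar\pi$, the difference $x-y$ has law $\cN(0,hI_d)$, so $\int e^{\norm{x-y}^2/(4h)}\,\dd\bar\pi=2^{d/2}$. With~\eqref{eq:pair}, this proves the case $\theta=1$. The general case follows from the concavity of $t\mapsto t^\theta$.
\end{proof}

\subsection{Analysis using the perfect RGO}

The next bound is known~\cite[Theorem~58]{CE22}, and~\cite[Theorem~3]{CCSW22} proves it with the factor squared. We include a direct proof. Its main inequality is the reverse log-Sobolev inequality for the heat semigroup~\cite[\S5.5]{BGL14}; see~\cite[Lemma~1]{CW26} for the integrated form with smooth targets.

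\begin{lemma}[Convergence of the ideal sampler]\label{lem:ideal}
For all $k\ge0$,
\[
(1+\alpha h)\,\KL(\rho_{k+1}\|\pi)\le\KL(\rho_k\|\pi)\,.
\]
\end{lemma}

\begin{proof}
Let $u(x)\deq\int\psi_k\,\dd\cN(x,hI_d)$, which is smooth, positive, and bounded. By~\eqref{eq:pair} and~\eqref{eq:joint}, we have $\rho_{k+1}=u\pi$, and the law of $Y_k$ given $X_{k+1}=x$ is $\gamma_x\deq\psi_k\,\cN(x,hI_d)/u(x)$. Differentiating $u$ under the integral shows that $\gamma_x$ has mean $m_x=x+h\,\nabla\log u(x)$. Therefore
\[
\KL\bigl(\gamma_x\,\|\,\cN(x,hI_d)\bigr)=\KL\bigl(\gamma_x\,\|\,\cN(m_x,hI_d)\bigr)+\frac{\norm{m_x-x}^2}{2h}\ge\frac h2\,\norm{\nabla\log u(x)}^2\,.
\]
By data processing and the chain rule,
\[
\KL(\rho_k\|\pi)\ge\KL(\rho_k^Y\|\pi^Y)=\KL(\psi_k\bar\pi\|\bar\pi)\ge\KL(\rho_{k+1}\|\pi)+\frac h2\int\norm{\nabla\log u}^2\,\dd\rho_{k+1}\,.
\]
The last term is at least $\alpha h\,\KL(\rho_{k+1}\|\pi)$ by Lemma~\ref{lem:LSI}.
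\end{proof}

\subsection{Error analysis for the proximal sampler}

From here on, $N,h,K$ are given by~\eqref{eq:params}. Let $\hat\nu_y$ be the output law of Algorithm~\ref{alg:inner} on input $(\nu_y,\mu_y,N)$.

\begin{cor}[Average error of the RGO implementation]\label{cor:rgo}
Along the ideal sampler, for all $k\ge0$,
\[
\bE\,\norm{\hat\nu_{Y_k}-\nu_{Y_k}}_\TV\le3e^{-N/8}\,.
\]
\end{cor}

\begin{proof}
The choice of $h$ gives $N\beta h\le\frac15$ and
\[
\theta\deq8N^2\beta^2h^2=\frac{8N}{25\,(N+d\log(4\kappa))}\le1\,.
\]
Apply Markov's inequality and Lemma~\ref{lem:weight} with $p=N$. Since $X_{k+1}$ has law $\nu_{Y_k}$ given $Y_k$, Lemma~\ref{lem:step} then yields
\[
\bE\,\nu_{Y_k}(w_{Y_k}>2)\le2^{-N}\,\bE\exp\Bigl(\frac\theta{4h}\,\norm{X_{k+1}-Y_k}^2\Bigr)\le2^{-N}(4\kappa)^{\theta d/2}\le2^{-N}e^{4N/25}\le e^{-N/2}\,.
\]
By Theorem~\ref{thm:imh}, the average error is at most $e^{-N/8}+2Ne^{-N/2}$. The claim follows because $N\le e^{3N/8}$.
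\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $P$ and $\hat P$ be the one-step kernels of the ideal sampler and of Algorithm~\ref{alg:outer}. Then
\[
\rho_0\hat P^K-\rho_K=\sum_{k=0}^{K-1}(\rho_k\hat P-\rho_kP)\,\hat P^{K-1-k}\,,\qquad\rho_k\hat P-\rho_kP=\int(\hat\nu_y-\nu_y)\,\rho_k^Y(\dd y)\,.
\]
So data processing and Corollary~\ref{cor:rgo} give $\norm{\rho_0\hat P^K-\rho_K}_\TV\le3Ke^{-N/8}$.

Next, $\alpha h\ge\beta h/\kappa$ and $\beta h/\kappa\le1$, so $(1+\alpha h)^K\ge e^{K\beta h/(2\kappa)}\ge e^{N/2}$. Lemma~\ref{lem:warm} gives $\KL(\rho_0\|\pi)\le\frac d2\log(2\kappa)$. By Lemma~\ref{lem:ideal} and Pinsker's inequality,
\[
\norm{\rho_K-\pi}_\TV\le\tfrac12\sqrt{d\log(2\kappa)}\;e^{-N/4}\le Ke^{-N/8}\,.
\]
The total error is thus at most $4Ke^{-N/8}$. Since $N+d\log(4\kappa)\le3\kappa dN$, we have $K\le10\,(\kappa d)^{3/2}N^2$. Also $N^2\le(32/e)^2\,e^{N/16}\le140\,e^{N/16}$. By the choice of $N$,
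\[
\norm{\rho_0\hat P^K-\pi}_\TV\le5600\,(\kappa d)^{3/2}\,e^{-N/16}\le\frac{5600}{400^{3/2}}\,\eps^{3/2}\le\eps\,.
\]

It remains to count oracle calls. By~\eqref{eq:weight},
\[
\frac{w_y(z)}{w_y(x)}=\exp\bigl(f(x)-f(z)-\langle\nabla f(y),x-z\rangle\bigr)\,.
\]
Each outer iteration therefore uses one gradient of $f$, $N+1$ values of $f$, and $N+1$ calls to the RGO for $g$. The shift and the initialization use one call each. The total is
\[
\cO(KN)=\cO\bigl(\kappa N^{5/2}\sqrt{N+d\log(4\kappa)}\,\bigr)\,,\qquad N=\cO(\log(2\kappa d/\eps))\,,
\]
which is the stated bound.
\end{proof}

\section{Proof of independent Metropolis--Hastings}\label{sec:imh-proof}

\begin{proof}[Proof of Theorem~\ref{thm:imh}]
Let $\delta\deq\nu(w>2)$. We may assume $\delta\le\frac12$, since otherwise the bound is trivial. Note that $\mu(w>2)\le\delta$, because $\dd\mu=\dd\nu/w$.

Run a second chain $(x_n')$ from an independent point $x_0'\sim\nu$, using the same pairs $(z_n,U_n)$ as $(x_n)$. The Metropolis rule preserves $\nu$, so $x_n'\sim\nu$ for every $n$. Each of $x_0,\dots,x_{N-1}$ is one of the $N$ points $x_0,z_0,\dots,z_{N-2}$, all of which have law $\mu$. By a union bound, the event
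\[
H\deq\{w(x_n)\le2\text{ and }w(x_n')\le2\text{ for all }n<N\}
\]
has probability at least $1-2N\delta$.

The events $E_n\deq\{w(z_n)\le2,\ U_n\le w(z_n)/4\}$ are independent, and
\[
\bP(E_n)=\frac14\int_{\{w\le2\}}w\,\dd\mu=\frac{1-\delta}4\ge\frac18\,.
\]
If $w(x)\le2$ and $w(z)\le2$, then $\frac12\min\{1,w(z)/w(x)\}\ge w(z)/4$. So on $H\cap E_n$ both chains move to $z_n$, and they agree from then on. Hence
\[
\norm{\hat\nu-\nu}_\TV\le\bP(x_N\ne x_N')\le(7/8)^N+2N\delta\le e^{-N/8}+2N\delta\,.\qedhere
\]
\end{proof}

\section{Conclusion}

The $\sqrt d$ complexity of the sampler of Liu and Chewi comes from two facts. Convexity bounds the moments of the weight by an exponential moment of $\norm{x-y}^2$, and $x-y$ is Gaussian at stationarity. Neither fact involves any regularity of $g$, which explains why constraints and non-smooth penalties carry no extra cost once their RGO is available.

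\paragraph{Limitations}
We have not optimized the constants, and we do not improve the polynomial dependence on $\kappa$ or $d$. We treat only the main theorem of~\cite{LC26}, and not its extensions to Lipschitz $f$ or to targets that are not strongly log-concave.

\end{document}
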